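\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,enumitem,xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\definecolor{defblue}{rgb}{0.1,0.1,0.7}
\newcommand{\defi}[1]{\textcolor{defblue}{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\conv}{conv}

\title[Flipping non-crossing matchings]{The flip graph of non-crossing almost-perfect matchings has worst-case diameter $\Theta(n\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-crossing straight-line matchings on $n$ points in general position in the plane.
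For odd~$n$, an almost-perfect matching covers all points but one, and a 1-flip exchanges one of its edges.
Aichholzer, Br\"otzner, Perz and Schnider proved that the resulting flip graph is connected, with diameter between $\Omega(n)$ and~$\cO(n^2)$.
We improve both bounds and show that the largest possible diameter is~$\Theta(n\log n)$.

The lower bound does not depend on the choice of flip.
We exhibit two perfect matchings that cannot be transformed into each other by $o(n\log n)$ insertions and deletions of edges, as long as the matching stays non-crossing and only a bounded number of points are unmatched at any time.
In particular, perfect matchings can be $\Omega(n\log n)$ many 2-flips apart.
The proof turns a pair of matchings into a link in~$\R^3$, and uses the signature of this link as a potential function.
For the upper bound, we extend any two compatible matchings to a non-crossing factor-critical graph.
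\end{abstract}

\maketitle

\section{Introduction}

Non-crossing matchings are among the simplest graphs that can be drawn on a planar point set.
This paper is about the number of local changes that are needed to turn one such matching into another.

Let $P$ be a set of $n$ points in the plane, no three on a line.
All our matchings consist of straight segments between points of~$P$, no two of which cross.
If $n=2m$, then a matching with $m$ edges is \defi{perfect}, and the smallest possible change is a \defi{2-flip}, which replaces two edges by two others on the same four points.
If $n=2m+1$, then a matching with $m$ edges is \defi{almost-perfect}, and the smallest possible change is a \defi{1-flip}, which replaces an edge~$\{p,q\}$ by the edge from~$p$ to the unmatched point.
In both cases the result must again be non-crossing.
The \defi{flip graph} has these matchings as its vertices and the flips as its edges.

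Brenner, Dallant, Kleist, Lauff, M\"utze and Sch\"urenberg~\cite{BDK26} recently studied Hamilton paths and cycles in these flip graphs, and in their combinatorial counterparts where crossings are ignored.
We are concerned with the diameter.
For points in convex position it is linear.
For perfect matchings it equals~$m-1$ by a result of Hernando, Hurtado and Noy~\cite{HHN02}, and for almost-perfect matchings it lies between $n-2$ and~$3n/2$; see~\cite{ABPS25,ABD25}.
For arbitrary point sets, Aichholzer, Br\"otzner, Perz and Schnider~\cite{ABPS25} proved that the flip graph of almost-perfect matchings is connected.
They bounded its diameter by $\Omega(n)$ and~$\cO(n^2)$, and asked whether the upper bound can be improved.
The same two bounds are reported in~\cite{ABD25}, and the quadratic one again in~\cite{Dor26,BDK26}.

\begin{question}
\label{quest:diam}
How large can the diameter of the flip graph of almost-perfect matchings on $n$ points in general position be?
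\end{question}

\subsection{Our results}

We answer Question~\ref{quest:diam} up to a constant factor, and the answer is $\Theta(n\log n)$.
Table~\ref{tab:results} lists this result and its companions.

\begin{table}[t]
\renewcommand{\arraystretch}{1.15}
\caption{Worst-case distance between two matchings on $n$ points in general position.
The parameters $d$ and~$k$ are fixed.}
\label{tab:results}
\begin{tabular}{@{}lllll@{}}
\toprule
Matchings & Operation & Earlier bounds & New bound & Reference \\
\midrule
almost-perfect & 1-flip & $\Omega(n)$, $\cO(n^2)$ & $\Theta(n\log n)$ & Th.~\ref{thm:upper}, \ref{thm:lower-odd} \\
$d$ points unmatched & 1-flip & & $\Theta(n\log n)$ & Cor.~\ref{cor:upper-d}, Th.~\ref{thm:lower-odd} \\
perfect & 2-flip & $\Omega(n)$ & $\Omega(n\log n)$ & Th.~\ref{thm:lower-even} \\
perfect & exchange $\leq k$ edges & $\Omega(n)$ & $\Omega(n\log n)$ & Th.~\ref{thm:lower-even} \\
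perfect & compatible steps, & $\Omega(n)$, $\cO(n\log n)$ & $\Theta(n\log n)$ & Th.~\ref{thm:lower-even} \\
 & counting edges & & & \\
\bottomrule
\end{tabular}
\end{table}

We first show that $6n\log_2 n$ many 1-flips always suffice (Theorem~\ref{thm:upper}).
Two matchings are \defi{compatible} if their union is non-crossing, and it is known that $\cO(\log n)$ steps between compatible matchings connect any two perfect matchings~\cite{ABD09}.
We simulate one such step by $\cO(n)$ flips.
To do so, we build a single non-crossing graph in which the unmatched point can travel to all the places where the two matchings differ.

Our main contribution is the lower bound (Theorem~\ref{thm:moves}).
It allows edges to be inserted and deleted freely, provided that the matching stays non-crossing and boundedly many points are unmatched.
Therefore, it applies to 1-flips (Theorem~\ref{thm:lower-odd}), and equally to 2-flips and all other exchanges of boundedly many edges in perfect matchings (Theorem~\ref{thm:lower-even}).
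To our knowledge, no superlinear lower bound was known for any of these operations.
For perfect matchings under 2-flips we prove only the lower bound, and we do not address whether the flip graph is connected.
However, the two matchings in our example do lie in the same component, at distance~$\Theta(n\log n)$.

The example itself is simple.
The points are $(x,y)$, where $y$ is obtained by reversing the hexadecimal digits of~$x$.
One matching pairs the points from bottom to top, and the other one from left to right.
The difficulty is to rule out shortcuts.
A single flip may change the length and the slope of an edge by a polynomial factor, and the number of its crossings with the target by a linear amount, so none of these quantities measures progress.
We use a topological quantity instead.
We draw the current matching in one horizontal plane of~$\R^3$ and the target in another, and join the two copies of each point.
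This gives a link.
Its signature, corrected by a twisting term, changes only by a constant in each flip, and for our example it has order~$n\log n$.

\subsection{Related work}

Aichholzer, Brenner, Dorfer, Hoang, Perz, Rieck and Verciani~\cite{ABD25} proved that computing the distance under 1-flips is NP-hard, and Dorfer~\cite{Dor26} obtained further hardness results.
It is also shown in~\cite{ABD25} that for almost-perfect matchings of an abstract graph, every component of the flip graph has linear diameter.
By our lower bound, this fails in the geometric setting.
Hardness of computing distances under 2-flips is due to Binucci, Montecchiani, Perz and Tappini~\cite{BMPT25}.
Houle, Hurtado, Noy and Rivera-Campo~\cite{HHNR05} connected any two perfect matchings by $n-2$ compatible steps.
Aichholzer et al.~\cite{ABD09} reduced this to~$\cO(\log n)$, and Razen~\cite{Raz08} proved a lower bound of~$\Omega(\log n/\log\log n)$.
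For comparison, the worst-case flip distance is quadratic for triangulations~\cite{HNU99} and linear for non-crossing spanning trees~\cite{AF96}.

We borrow several ideas.
Three-dimensional topology was first used to bound flip distances by Sleator, Tarjan and Thurston~\cite{STT88}, who applied hyperbolic volume to triangulations of a convex polygon.
The invariant that we use is due to Murasugi~\cite{Mur70}, and its description by spanning surfaces to Gordon and Litherland~\cite{GL78}.
In knot theory, this description is a standard tool for bounding the complexity of non-orientable surfaces; see~\cite{MY95} and the survey~\cite{Chr25}.
Gambaudo and Ghys~\cite{GG05} studied the signature as an almost additive function on braids.
Our point set is a Hammersley set~\cite{Ham60}, and digit reversal is a classical hard instance for binary search trees~\cite{Wil89}.
Our upper bound uses odd ear decompositions~\cite{Lov72}, a variant of a lemma of Abellanas, Garc\'ia, Hurtado, Tejel and Urrutia~\cite{AGH08}, and a tree traversal in the spirit of~\cite{ABD25}.

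\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation and states the three earlier results on which we rely.
The upper bounds are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.
These two sections can be read independently.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Matchings}

Logarithms are to base~2.
A point set is in \defi{general position} if no three of its points are collinear.
After a rotation, we may and will also assume that its $x$-coordinates are distinct.
An \defi{edge} is a segment between two of the points, and two distinct edges \defi{cross} if they share a point other than a common endpoint.
Matchings are always non-crossing.
Two matchings with the same number of edges differ in a 1-flip if their symmetric difference is a path with two edges.
We use this definition also when several points are unmatched.

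\begin{lemma}[\cite{ABPS25}]
\label{lem:hole}
Let $P$ be a set of $2m+1$ points in general position, and let $h\in P$.
Any almost-perfect matching on~$P$ can be transformed by at most $m$ many 1-flips into one in which $h$ is unmatched.
\end{lemma}

\begin{theorem}[\cite{ABD09}]
\label{thm:compatible}
For any two perfect matchings $M$ and~$M'$ on $2m$ points in general position, there are perfect matchings $M=M_0,M_1,\ldots,M_\ell=M'$ with $\ell\leq 2\lceil\log m\rceil$ such that any two consecutive ones are compatible.
\end{theorem}

\subsection{Links and surfaces}

The \defi{signature}~$\sig(G)$ of a symmetric bilinear form~$G$ on a real vector space of finite dimension is the number of its positive eigenvalues minus the number of its negative ones.
By interlacing, restricting~$G$ to a subspace of codimension~$c$ changes the signature by at most~$c$.

A \defi{link} is a finite union of disjoint simple closed polygons in~$\R^3$.
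We write $\lk$ for the linking number.
A \defi{surface} is a compact piecewise linear surface in~$\R^3$, not necessarily connected or orientable.
It \defi{spans} the link that forms its boundary.
We write $H_1(F)$ for the first homology of a surface~$F$ with real coefficients.
For a 1-cycle~$\beta$ on~$F$, let $\tau\beta$ be the cycle in~$\R^3\setminus F$ obtained by pushing $2\beta$ slightly off~$F$, locally one copy to each side.
The \defi{Gordon--Litherland form}
\[
G_F(\alpha,\beta)\coloneqq\lk(\alpha,\tau\beta)
\]
is a symmetric bilinear form on~$H_1(F)$.
The following properties are immediate from the definition.
\begin{enumerate}[label=(G\arabic*),topsep=1mm,leftmargin=12mm]
\item If $\alpha$ and~$\beta$ lie on a subsurface~$F_0\subseteq F$, then $G_{F_0}(\alpha,\beta)=G_F(\alpha,\beta)$.
\item If $\alpha$ and~$\beta$ lie in disjoint compact convex sets, then $G_F(\alpha,\beta)=0$.
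\item If $A$ is an affine map of~$\R^3$ with negative determinant, then $G_{AF}(A\alpha,A\beta)=-G_F(\alpha,\beta)$.
\end{enumerate}
For a boundary component~$K$ of~$F$, let $K^F$ be a parallel copy of~$K$ in the interior of~$F$.
When we take the linking number of~$K$ with a parallel copy, we orient both in the same direction.
It does not matter which direction is chosen.

\begin{theorem}[Gordon and Litherland~\cite{GL78}]
\label{thm:GL}
Let $F$ be a surface that spans a link~$L$.
The number
\[
\xi(L)\coloneqq\sig(G_F)-\frac12\sum_K\lk(K,K^F),
\]
where $K$ ranges over the components of~$L$, does not depend on~$F$ and is an isotopy invariant of~$L$.
\end{theorem}

This number is Murasugi's signature of the unoriented link~$L$.
The theorem is often stated for connected surfaces.
This is no restriction, as joining two components of~$F$ by a thin tube changes neither term.

\section{Upper bounds}
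\label{sec:upper}

\begin{theorem}
\label{thm:upper}
Let $m\geq 1$ and $n\coloneqq 2m+1$.
For any set of $n$ points in general position, the flip graph of almost-perfect matchings under 1-flips has diameter at most $2m+11m\lceil\log m\rceil\leq 6n\log n$.
\end{theorem}

The union of two compatible perfect matchings consists of common edges and disjoint alternating cycles.
Once the unmatched point is next to one of these cycles, it can switch the cycle cheaply.
However, getting there may take a linear number of flips, and there may be linearly many cycles.
We therefore need one short tour that serves all of them.
Throughout this section, $P$ is a point set in general position.

\subsubsection*{Matching the points of a region}

A \defi{region} is a connected component of the complement of a finite union of segments and rays.
A small disk around a boundary point of a region meets the region in sectors, which we call \defi{corners}.
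A corner is \defi{reflex} if its angle exceeds~$\pi$.
Each point has at most one reflex corner, and a region without reflex corners is convex.

An edge \defi{lies in} a region~$R$ if it is contained in the closure of an open convex subset of~$R$.
Disjoint convex sets can be weakly separated by a line.
Hence an edge that lies in~$R$ crosses no edge that is disjoint from~$R$, and no edge that lies in a region disjoint from~$R$.

For simple polygons and $U=\emptyset$, the next lemma is due to Abellanas et al.~\cite{AGH08}.

\begin{lemma}
\label{lem:region}
Let $R$ be a region with closure~$\overline R$, and let $S,U\subseteq P$ be disjoint sets such that $S\subseteq\overline R$ and every reflex corner of~$R$ is at a point of~$S\cup U$.
Suppose that $|S|$ is even or $U\cap\overline R\neq\emptyset$.
Then there is a non-crossing set of edges that lie in~$R$ and have their endpoints in~$S\cup U$, such that every point of~$S$ is incident with exactly one of them.
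\end{lemma}

\begin{proof}
We use induction on the number of reflex corners.
If there is none, then $R$ is convex.
In this case we match the points of~$S$ from left to right if $|S|$ is even, and otherwise we join all of them to one point of~$U\cap\overline R$.

Now suppose that there is a reflex corner at a point~$v$.
We cut~$R$ along the bisector of this corner, from~$v$ to the next boundary point or to infinity.
This destroys a reflex corner and creates no new one.
If the region stays connected, we are done by induction.
Otherwise it splits into two regions $R_1$ and~$R_2$, and $v$ lies on the boundary of both.
We assign each point of~$S\setminus\{v\}$ to a part whose closure contains it.
If the point has a reflex corner in one of the parts, then we choose that part.

If $v\in U$, then both closures meet~$U$.
If $v\in S$, we name the parts so that $\overline{R_1}$ meets~$U$ in case that $\overline R$ does, and we assign~$v$ so that $R_2$ receives an even number of points.
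Then $\overline{R_1}$ meets~$U$, or else $|S|$ is even and $R_1$ receives an even number of points as well.
In all cases we can apply induction to both parts and take the union of the two edge sets.
\end{proof}

\subsubsection*{A tree of alternating paths}

\begin{lemma}
\label{lem:tree}
Let $h$ be the leftmost point of~$P$, and let $M$ and~$N$ be compatible perfect matchings on~$P\setminus\{h\}$.
There is a non-crossing graph~$\Gamma\supseteq M\cup N$ on~$P$, and for each~$v\in P$ a simple path~$Q_v$ from~$h$ to~$v$ in~$\Gamma$, with the following property.
For each~$v\neq h$ there is a point~$v'$, called the \defi{parent} of~$v$, such that $Q_v$ consists of~$Q_{v'}$, followed by an edge~$\{v',z\}\notin M$ and an edge~$\{z,v\}\in M$.
\end{lemma}

In particular, $\Gamma$ is factor-critical, as $M\triangle Q_v$ is a matching that covers all points but~$v$.

\begin{proof}
We grow a non-crossing graph~$\Gamma$ and a set~$U\ni h$, starting from $\Gamma=M\cup N$, $U=\{h\}$ and the trivial path~$Q_h$.
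Before and after each round the following conditions hold:
\begin{itemize}[topsep=1mm,leftmargin=6mm]
\item the set $U$ is a union of connected components of the graph~$(P,M\cup N)$;
\item all edges of~$\Gamma$ outside of~$M\cup N$ have both endpoints in~$U$;
\item for all $v\in U$, the path~$Q_v$ is defined and uses only points of~$U$.
\end{itemize}

An \defi{ear} is a walk $u,w_1,\ldots,w_{2j},u'$ with $j\geq 1$, where $u,u'\in U$ may be equal, the $w_i$ are distinct points outside of~$U$, and $\{w_{2i-1},w_{2i}\}\in M$ for $i=1,\ldots,j$.
We \defi{absorb} an ear by adding its edges to~$\Gamma$ and its points to~$U$, and by defining
\[
Q_{w_{2i}}\coloneqq(Q_u,w_1,w_2,\ldots,w_{2i})
\quad\text{and}\quad
Q_{w_{2i-1}}\coloneqq(Q_{u'},w_{2j},w_{2j-1},\ldots,w_{2i-1}).
\]
These paths have the required property.
After this, a cycle of~$M\cup N$ may lie only partly in~$U$.
Then each maximal subpath of the cycle outside of~$U$, extended by the two edges of~$N$ at its ends, is again an ear, and its edges are already in~$\Gamma$.
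We absorb these ears too, which restores the three conditions and ends the round.
Thus it suffices to show that if $W\coloneqq P\setminus U$ is non-empty, then there is an ear whose union with~$\Gamma$ is non-crossing.

Note that every point of~$W$ has degree 1 or~2 in~$\Gamma$, and that its neighbors lie in~$W$.
Let $w$ be the leftmost point of~$W$.
As $w\neq h$, it has a neighbor~$u$ to its left in any triangulation of~$P$ that contains~$\Gamma$, and we have $u\in U$.
All edges of~$\Gamma$ at~$w$ point to the right, so the points immediately to the left of~$w$ lie in a single face~$f$ of~$\Gamma$.
We cut~$f$ twice.

The first cut is along~$\{u,w\}$.
It joins two different components of~$\Gamma$, so it leaves $f$ connected.
After this cut no point of~$P$ is isolated, because $u=h$ in the first round.
The second cut extends the edge of~$M$ at~$w$ beyond~$w$, until it hits an edge of~$\Gamma$ or to infinity.
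Afterwards there is no reflex corner at~$w$.

We claim that each of the one or two resulting regions has a point of~$U$ on its boundary.
If there is one region, then $u$ is such a point.
If there are two, then the second cut ends on an edge~$e$, since a cut to infinity does not disconnect the face.
By general position it ends in the interior of~$e$, so each of the two regions has an endpoint of~$e$ on its boundary.
As the cut runs to the left from~$w$, some endpoint of~$e$ lies to the left of~$w$.
Hence this endpoint is in~$U$, and so is the other one.
This proves the claim.

Let $S$ be the set of points of~$W\setminus\{w\}$ on the boundary of~$f$.
All reflex corners of our regions are at points of~$S\cup U$.
We distribute~$S$ among the regions as in the proof of Lemma~\ref{lem:region}, and we apply that lemma to each of them.
This gives a set~$X$ of edges on~$S\cup U$ that covers each point of~$S$ exactly once, such that $\Gamma\cup X\cup\{\{u,w\}\}$ is non-crossing.

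Since a point of~$W$ has degree at most~2, its edge of~$M$ borders all its corners.
Consequently, $S\cup\{w\}$ is a union of edges of~$M$.
We now walk from~$u$ to~$w$, and then alternately along edges of~$M$ and of~$X$.
Every point of~$S$ has exactly one edge of each kind, and $w$ has no edge in~$X$.
Hence the walk does not repeat a point of~$S\cup\{w\}$, and it continues until an edge of~$X$ leads into~$U$.
This is the desired ear.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $|P|=2m+1$, let $h$ be the leftmost point of~$P$, and let $M$ and~$N$ be compatible perfect matchings on~$P\setminus\{h\}$.
Then $M$ can be transformed into~$N$ by at most $11m/2$ many 1-flips.
\end{lemma}

\begin{proof}
We take $\Gamma$ and the paths~$Q_v$ from Lemma~\ref{lem:tree}.
All matchings below are contained in~$\Gamma$, so they are non-crossing.
The parent relation defines a tree on~$P$ with root~$h$.
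A depth-first traversal of this tree is a closed walk $h=u_0,u_1,\ldots,u_{4m}=h$ that visits every point.
In the matching~$M\triangle Q_{u_j}$ the point~$u_j$ is unmatched, and consecutive ones of these matchings differ in a 1-flip.
We insert further flips into this sequence.

Consider a cycle~$Z$ of~$M\cup N$, and let $j$ be the largest index such that $Q_{u_j}$ meets~$Z$.
It exists because the walk visits~$Z$, and we have $j<4m$.
The path~$Q_{u_{j+1}}$ avoids~$Z$, so $u_{j+1}$ is the parent of~$u_j$.
Thus $Q_{u_j}$ ends with $u_{j+1},z_1,u_j$, where $\{z_1,u_j\}$ is an edge of~$M$ on~$Z$.
In particular, different cycles have different indices~$j$.

Write $Z=(z_1,\ldots,z_{2\ell})$ with $\{z_{2i-1},z_{2i}\}\in M$ for all~$i$.
Right after the step from~$u_j$ to~$u_{j+1}$, all these edges are present and $u_{j+1}$ is unmatched.
At this moment we insert the edges
\[
\{u_{j+1},z_1\},\ \{z_2,z_3\},\ \{z_4,z_5\},\ \ldots,\ \{z_{2\ell-2},z_{2\ell-1}\},\ \{z_{2\ell},z_1\}
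\]
by $\ell+1$ consecutive 1-flips, the last of which removes~$\{u_{j+1},z_1\}$ again.
Their only net effect is to replace $M\cap Z$ by~$N\cap Z$.
All later paths of the traversal avoid~$Z$, so the remaining flips are still valid.

After doing this for all cycles, the sequence ends with~$N$.
The values~$\ell$ are at least~2 and sum to at most~$m$, so there are at most $4m+m+m/2$ flips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:hole}, we can make the leftmost point~$h$ unmatched in both of two given matchings, using at most $2m$ flips in total.
We connect the resulting perfect matchings on~$P\setminus\{h\}$ by Theorem~\ref{thm:compatible}, and we apply Lemma~\ref{lem:step} to each of the at most $2\lceil\log m\rceil$ steps.
\end{proof}

\begin{corollary}
\label{cor:upper-d}
Let $d\geq 1$ be fixed and $n\coloneqq 2m+d$.
For any set of $n$ points in general position, the flip graph of $m$-edge matchings under 1-flips has diameter~$\cO(n\log n)$.
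\end{corollary}

\begin{proof}
Fix a set~$D$ of $d$ points.
If some $h\in D$ is matched, then some $v\notin D$ is unmatched, and we apply Lemma~\ref{lem:hole} to~$v$ and the $2m$ matched points to make $h$ unmatched.
After at most $dm$ flips all of~$D$ is unmatched.
We then ignore all but one point of~$D$ and apply Theorem~\ref{thm:upper}.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

A \defi{move} inserts an edge into a matching or deletes an edge from it, such that the result is again a (non-crossing) matching.
With no further restriction, any two perfect matchings on $n$ points are at most $n$ moves apart.
This changes when only few points may be unmatched at the same time.

\begin{theorem}
\label{thm:moves}
There is a constant~$c>0$ such that for every even $n\geq 512$, there are a set of $n$ points in general position and two perfect matchings $M$ and~$M'$ on it with the following properties:
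\begin{enumerate}[label=(\roman*),topsep=1mm,leftmargin=9mm]
\item For every~$r\geq 2$, any sequence of moves from~$M$ to~$M'$ in which at most $r$ points are unmatched at any time has length at least $c\,n\log n/r^2$.
\item The matchings share at least $n/4$ edges, and they are at most $n\log n$ many 2-flips apart.
\end{enumerate}
\end{theorem}

We postpone the proof, and first derive the lower bounds in Table~\ref{tab:results}.

\begin{theorem}
\label{thm:lower-odd}
Let $d\geq 1$ be fixed and $n\coloneqq 2m+d$.
There is a set of $n$ points in general position for which the flip graph of $m$-edge matchings under 1-flips has diameter~$\Omega(n\log n)$.
In particular, this holds for almost-perfect matchings.
\end{theorem}

\begin{proof}
Let $n$ be large, and apply Theorem~\ref{thm:moves} to whichever of $n$ and $n+1$ is even.
We delete the same $\lceil d/2\rceil$ common edges from $M$ and~$M'$.
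If $n$ is odd, we also discard one endpoint of a deleted edge.
This gives two $m$-edge matchings on $n$ points.
A 1-flip is a deletion followed by an insertion.
Hence $T$ flips between these two matchings yield $2T+2\lceil d/2\rceil$ moves from~$M$ to~$M'$, with at most $d+3$ unmatched points at any time.
\end{proof}

\begin{theorem}
\label{thm:lower-even}
For even~$n$, there is a set of $n$ points in general position with two perfect matchings $M$ and~$M'$ such that the following hold:
\begin{enumerate}[label=(\roman*),topsep=1mm,leftmargin=9mm]
\item The distance between $M$ and~$M'$ under 2-flips is~$\Theta(n\log n)$.
\item For every fixed~$k$, any sequence of perfect matchings from~$M$ to~$M'$ in which each step exchanges at most $k$ edges has length~$\Omega(n\log n)$.
\item Any sequence of perfect matchings $M=M_0,\ldots,M_\ell=M'$ in which consecutive ones are compatible satisfies $\sum_{i=1}^\ell|M_{i-1}\triangle M_i|=\Omega(n\log n)$.
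\end{enumerate}
\end{theorem}

The bound in~(iii) is best possible by Theorem~\ref{thm:compatible}.

\begin{proof}
We take the matchings from Theorem~\ref{thm:moves}.
An exchange of at most $k$ edges amounts to at most $2k$ moves with at most $2k$ unmatched points, which gives (i) and~(ii).
For~(iii), we switch the cycles of~$M_{i-1}\triangle M_i$ one at a time.
On each cycle we delete a first edge, then repeatedly delete the next old edge and insert the new edge before it, and finally insert the last new edge.
This takes one move per edge of the cycle, and at most four points are unmatched at any time.
\end{proof}

The rest of this section is devoted to Theorem~\ref{thm:moves}.
We define a potential and show that a move changes it only slightly.
We then evaluate the potential on our example, using a surface built from an explicit sequence of 2-flips.
Every flip in that sequence twists the surface in the same direction, and the main point is to show that the signature cannot compensate for this.

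\subsection{The potential}

We identify the plane with~$\R^2\times\{0\}$, refer to the third coordinate as \defi{height}, and write $e_y\coloneqq(0,1,0)$.
A link~$L$ is \defi{regular} if the projection along~$e_y$ is locally injective on~$L$.
In this case $L+\varepsilon e_y$ is disjoint from~$L$ for all small~$\varepsilon>0$, and we define
\[
\Phi(L)\coloneqq\xi(L)+\frac12\sum_K\lk(K,K+\varepsilon e_y),
\]
where $K$ ranges over the components of~$L$.
Neither term changes when $L$ is deformed through regular links.
By Theorem~\ref{thm:GL}, any surface~$F$ that spans~$L$ satisfies
\begin{equation}
\label{eq:Phi}
\Phi(L)=\sig(G_F)-\frac12\tw(F),
\quad\text{where}\quad
\tw(F)\coloneqq\sum_K\big(\lk(K,K^F)-\lk(K,K+\varepsilon e_y)\big).
\end{equation}

Each summand of~$\tw(F)$ is the number of times that $K^F$ winds around~$K$, measured relative to the direction~$e_y$.
It can therefore be computed locally.
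We walk along~$K$ and watch the direction from~$K$ to~$K^F$ in the normal plane of~$K$.
Whenever it passes the direction of $e_y$ or~$-e_y$, we speak of a \defi{half twist}.
Each half twist contributes $+1/2$ or~$-1/2$ to~$\tw(F)$, according to its handedness, and the handedness does not depend on the orientation of~$K$.
No half twists occur where $F$ is contained in a plane that is not parallel to~$e_y$.

Now let $P$ be a set of an even number of points in general position, and fix a perfect matching~$M'$ on~$P$, the target.
For an arbitrary matching~$M$ on~$P$, we define a link~$L(M)$ as follows.
We draw~$M'$ at height~1 and $M$ at height~0.
The points that are unmatched in~$M$ are paired from left to right, and these pairs are joined by segments at height~$-1$.
Every point of~$P$ is now an endpoint of one segment at height~1 and of one lower segment.
We join these two endpoints by a vertical segment, called a \defi{post}.
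By general position, $L(M)$ is a regular link, and we define $\Phi(M)\coloneqq\Phi(L(M))$.

The link~$L(M')$ is spanned by the disjoint rectangles~$e\times[0,1]$ for $e\in M'$.
This surface has trivial first homology and no half twists, so
\begin{equation}
\label{eq:zero}
\Phi(M')=0.
\end{equation}

\begin{lemma}
\label{lem:lipschitz}
There is an absolute constant~$C$ with the following property.
If the matchings $M$ and~$N$ differ in a move, and each of them leaves at most $r$ points unmatched, then $|\Phi(M)-\Phi(N)|\leq Cr^2$.
\end{lemma}

\begin{proof}
Let $N=M\cup\{e\}$.
As $e$ crosses no edge of~$M$ and contains no further point of~$P$, we can lower it in~$L(N)$ from height~0 to height~$-1/2$, extending its two posts.
This is a deformation through regular links.
Now the two links coincide at all heights~$\geq -1/4$.
Below this height, each of them consists of at most $r/2$ horizontal segments and parts of at most $r$ posts.

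We slightly change the heights of the horizontal segments to make them distinct, in the same way for the common part of both links.
Projecting along~$e_y$ then gives two link diagrams.
They coincide at all heights~$\geq-1/4$, and each has $\cO(r^2)$ crossings and faces below this height.
By changing only $y$-coordinates, we deform each link into the plane~$y=0$, except near its crossings.
This is again a deformation through regular links.

Let $F$ and~$F'$ be the checkerboard surfaces of the two diagrams.
That is, we shade all points of the plane~$y=0$ from which an upward ray meets the diagram an odd number of times, and we join the shaded faces by a small twisted band at every crossing.
The shading at a point only depends on the diagram above it.
Hence $F$ and~$F'$ can be chosen to have the same part~$F_0$ at heights~$\geq -1/4$.

Half twists occur only at crossings, two at each of them, so $|\tw(F)-\tw(F')|=\cO(r^2)$.
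Furthermore, $F$ arises from~$F_0$ by attaching $\cO(r^2)$ cells, so the image of $H_1(F_0)$ in~$H_1(F)$ has codimension~$\cO(r^2)$.
By~(G1), the restriction of~$G_F$ to this image has signature~$\sig(G_{F_0})$.
It follows that $|\sig(G_F)-\sig(G_{F_0})|=\cO(r^2)$, and the same holds for~$F'$.
The lemma now follows from~\eqref{eq:Phi}.
\end{proof}

\subsection{The point set and its surface}

Let $k\geq 2$ and $\nu\coloneqq 16^k$.
We define the vectors $v_i\coloneqq(16^{k-i},16^{i-1})$ for $i=1,\ldots,k$, and the set of $\nu$ points
\[
P_k\coloneqq\Big\{\sum\nolimits_{i=1}^k a_iv_i \;\Big|\; a_1,\ldots,a_k\in\{0,1,\ldots,15\}\Big\}.
\]
We refer to $a_1,\ldots,a_k$ as the \defi{digits} of a point.
The slopes of $v_1,\ldots,v_k$ are positive and increasing.
The set~$P_k$ contains collinear points, and we will perturb it at the very end.

An \defi{$i$-row} is a set of 16 points of~$P_k$ that agree in all digits except~$a_i$.
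For $i<k$, an \defi{$i$-grid} is a set of $16^2$ points that agree in all digits except $a_i$ and~$a_{i+1}$.
Thus an $i$-grid is an affine image of the $16\times 16$ grid, and it is partitioned into $i$-rows as well as into $(i+1)$-rows.

Distinct $i$-grids have disjoint convex hulls.
Indeed, the digits $a_1,\ldots,a_{i-1}$ confine the $x$-coordinate to an interval of length~$16^{k-i+1}-1$, and different choices of these digits give disjoint intervals.
In the same way, different choices of $a_{i+2},\ldots,a_k$ give disjoint intervals for the $y$-coordinate.
It follows that distinct $i$-rows have disjoint convex hulls, too.

Let $M_i$ be the perfect matching that joins, in every $i$-row, the points with $a_i=2j$ and $a_i=2j+1$ for $j=0,\ldots,7$.
Then $M_1$ pairs the points from bottom to top, and $M_k$ pairs them from left to right.
The union $M_i\cup M_{i+1}$ is the boundary of $\nu/4$ pairwise disjoint parallelograms with sides $v_i$ and~$v_{i+1}$, which we call \defi{$i$-tiles}.
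In particular, $M_i$ can be transformed into~$M_{i+1}$ by $\nu/4$ many 2-flips.

We record these flips in a surface~$F$, with height playing the role of time.
It consists of
\begin{itemize}[topsep=1mm,leftmargin=6mm]
\item a \defi{wall} $e\times[i-1,i]$ for each $i=1,\ldots,k$ and each edge $e\in M_i$, and
\item each $i$-tile, placed at height~$i$, for $i=1,\ldots,k-1$.
\end{itemize}
Each side of a tile is glued to exactly one wall, so $F$ is indeed an embedded surface.
Its boundary~$L_k$ consists of $M_1$ at height~0, of $M_k$ at height~$k$, and of the posts~$P_k\times[0,k]$.
This is a regular link.

\begin{lemma}
\label{lem:twist}
We have $|\tw(F)|=(k-1)\nu/4$.
\end{lemma}

\begin{proof}
No wall is parallel to~$e_y$, so half twists can only occur at the corners of tiles.
We follow a post upwards through a corner of an $i$-tile.
The parallel curve on~$F$ runs up the wall of the edge from~$M_i$, then along a small arc around the corner inside the tile, and then up the wall of the edge from~$M_{i+1}$.
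At the four corners, its direction as seen from the post thus turns, by an angle of less than~$\pi$,
\[
\text{from $v_i$ to $v_{i+1}$},\qquad
\text{from $-v_i$ to $-v_{i+1}$},\qquad
\text{from $-v_i$ to $v_{i+1}$},\qquad
\text{from $v_i$ to $-v_{i+1}$}.
\]
Both $v_i$ and~$v_{i+1}$ lie in the open first quadrant, and $v_{i+1}$ is steeper.
Hence the first two turns pass neither $e_y$ nor~$-e_y$.
The third turn passes~$e_y$ and the fourth passes~$-e_y$, and both are clockwise when seen from above.
Each of the $(k-1)\nu/4$ tiles therefore has exactly two half twists, and all of them have the same handedness.
\end{proof}

\subsection{The signature is small}

The idea for the next lemma is that on most of the homology, the form~$G_F$ only sees the individual grids, and not how they are placed relative to each other.
A relabeling of the digits turns all grids into their mirror images at once, and so the positive and negative eigenvalues cancel.

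\begin{lemma}
\label{lem:signature}
We have $|\sig(G_F)|\leq(k-2)\nu/16$.
\end{lemma}

\begin{proof}
The surface~$F$ deformation retracts to the graph whose nodes are the tiles and whose arcs are the walls of $M_2,\ldots,M_{k-1}$.
Hence a class $\alpha\in H_1(F)$ is the same as a circulation in this graph.
We write $\alpha(e)$ for its upward flow through the wall of an edge~$e$, with $\alpha(e)=0$ for $e\in M_1\cup M_k$.
We call $\alpha$ \defi{balanced} if for every~$i$ and every $i$-row, the values~$\alpha(e)$ of the eight edges $e\in M_i$ in this row sum to zero.
The condition is void for $i\in\{1,k\}$, and there are $\nu/16$ rows for each~$i$.
So the balanced classes form a subspace~$V$ of codimension at most~$(k-2)\nu/16$.
It suffices to show that the restriction of~$G_F$ to~$V$ has signature zero.

\smallskip
\emph{Splitting the form.}
For every~$i$ and every $i$-row~$R$, we add to~$F$ the \defi{bar} $\conv(R)\times[i-\frac34,i-\frac14]$.
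This rectangle lies in the same plane as the eight walls of the row, and it connects them.
It meets no other wall or bar, and no tile.
We thus obtain a surface $F^+\supseteq F$.
For an $i$-grid~$g$, we define the \defi{box} $B_g\coloneqq\conv(g)\times[i-\frac13,i+\frac13]$ and the subsurface $F_g\coloneqq F^+\cap B_g$.
The boxes of all grids are pairwise disjoint compact convex sets.
The surface~$F_g$ consists of disks, namely the tiles of~$g$ and parts of the bars of its rows, which are joined by strips, namely parts of walls.
Hence a class in~$H_1(F_g)$ is determined by its flows through these strips.

We represent $\alpha\in V$ by a cycle that runs along the vertical center lines of the walls and through the tiles.
Outside of the boxes, this cycle consists of vertical segments in the bars of the $i$-rows, between the heights $i-\frac23$ and~$i-\frac13$.
In each bar, the coefficients of these segments sum to zero.
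We slide them horizontally within the bar onto a common segment, where they cancel.
This leaves behind horizontal segments at the heights $i-\frac23$ and~$i-\frac13$, which belong to the boxes.
Consequently, in~$H_1(F^+)$ we have
\[
\alpha=\sum_g\alpha_g,
\]
where $g$ ranges over all grids, and $\alpha_g\in H_1(F_g)$ is the class whose flow through the strip of each edge~$e$ is~$\alpha(e)$.
By (G1) and~(G2), all $\alpha,\beta\in V$ satisfy
\begin{equation}
\label{eq:split}
G_F(\alpha,\beta)=\sum_g G_{F_g}(\alpha_g,\beta_g).
\end{equation}

\smallskip
\emph{Reflecting all grids.}
Let $\rho$ be the involution of~$P_k$ that replaces the digit~$a_i$ by~$15-a_i$ for all odd~$i$, and keeps the other digits.
For each~$i$, it permutes the edges of~$M_i$, the $i$-rows, the $i$-tiles and the $i$-grids.
Hence setting $(\rho\alpha)(\rho e)\coloneqq\alpha(e)$ defines a linear bijection of~$V$.

On an $i$-grid~$g$, the map~$\rho$ agrees with an affine map of the plane whose linear part negates one of the vectors $v_i,v_{i+1}$ and fixes the other.
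We extend this map to an affine map of~$\R^3$ that preserves heights.
The extension has determinant~$-1$, and it takes $F_g$ to~$F_{\rho g}$ and $\alpha_g$ to~$(\rho\alpha)_{\rho g}$.
By~(G3) we obtain
\[
G_{F_{\rho g}}\big((\rho\alpha)_{\rho g},(\rho\beta)_{\rho g}\big)=-G_{F_g}(\alpha_g,\beta_g).
\]
Summing over all grids and using~\eqref{eq:split} gives $G_F(\rho\alpha,\rho\beta)=-G_F(\alpha,\beta)$ for all $\alpha,\beta\in V$.
Thus the restriction of~$G_F$ to~$V$ is isomorphic to its own negative, and so its signature is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moves}}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Let $k$ be the largest integer with $\nu=16^k\leq n/2$.
As $n\geq 512$, we have $k\geq 2$, $\nu>n/32$ and $k\geq(\log n-5)/4\geq(\log n)/9$.
Combining~\eqref{eq:Phi} with Lemmas~\ref{lem:twist} and~\ref{lem:signature} yields
\begin{equation}
\label{eq:large}
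|\Phi(L_k)|\geq\frac{(k-1)\nu}{8}-\frac{(k-2)\nu}{16}=\frac{k\nu}{16}\geq\frac{n\log n}{4608}.
\end{equation}

To the right of~$P_k$ we place $(n-\nu)/2\geq n/4$ further pairwise disjoint edges that are not parallel to the $y$-axis, and we add them to each of the matchings~$M_1,\ldots,M_k$.
Each such edge~$e$ adds the rectangle~$e\times[0,k]$ to~$F$ as a separate component.
This changes neither $\sig(G_F)$ nor~$\tw(F)$.

We now perturb all $n$ points slightly into general position, and we let $M$ and~$M'$ be the perturbed versions of $M_1$ and~$M_k$.
For a sufficiently small perturbation, each union~$M_i\cup M_{i+1}$ stays non-crossing.
Hence $M$ and~$M'$ are at most $(k-1)\nu/4\leq n\log n$ many 2-flips apart, which proves~(ii).

Furthermore, a sufficiently small perturbation deforms the link through regular links, and so does scaling all heights by~$1/k$.
The result is the link~$L(M)$ for the target~$M'$.
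By \eqref{eq:zero} and~\eqref{eq:large}, we therefore have $|\Phi(M)-\Phi(M')|\geq n\log n/4608$.
By Lemma~\ref{lem:lipschitz}, each move of a sequence as in~(i) changes~$\Phi$ by at most~$Cr^2$.
This proves~(i) with $c\coloneqq 1/(4608\,C)$.
\end{proof}

\end{document}
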